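\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_3}
\newcommand{\inv}{^{-1}}
\newcommand{\la}[1]{\langle #1\rangle}

\title[Commutative Moufang loops in alternative rings]{Embeddings of commutative Moufang loops in alternative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{commutative Moufang loop, commutative alternative algebra, loop of units, $3$-primary component, associator, Hall triple system}

\subjclass{Primary: 20N05; Secondary: 17D05}


\begin{document}

\begin{abstract}
The units of a commutative alternative ring form a commutative Moufang loop. Grishkov conjectured in 2003 that every finite commutative Moufang loop of exponent $3$ embeds in such a loop of units. We disprove the conjecture by constructing a finite commutative Moufang loop of exponent $3$, with nine generators and of nilpotency class $5$, that embeds in no alternative ring. The class is the least possible, since every commutative Moufang loop of class at most $4$ does embed.

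The obstruction is a quadratic relation among associators of units, obtained by playing a law for squares against a law for cubes. We also show that no finite list of conditions repairs the conjecture: for every $k$ there is a counterexample all of whose $k$-generated subloops embed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{loop} is a set $Q$ with a multiplication and a neutral element $1$ in which all the maps $x\mapsto ax$ and $x\mapsto xa$ are bijective. It is \emph{diassociative} if any two of its elements lie in a subgroup, and \emph{Moufang} if it satisfies $xy\cdot zx=(x\cdot yz)x$. Moufang loops are diassociative. Our reference for loops is \cite{Bruck}.

Rings and algebras will have an identity element, but need not be associative. A ring $R$ is \emph{alternative} if its \emph{ring associator}
\[
[x,y,z]=xy\cdot z-x\cdot yz
\]
vanishes whenever two arguments agree. The units of $R$ then form a Moufang loop $U(R)$; see \cite{GJM,ZSSS}. We call a loop \emph{special} if it is isomorphic to a subloop of $U(R)$ for some alternative ring $R$. If the loop is commutative, then its additive span is a commutative subring, so that $R$ can be taken to be commutative.

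Goodaire \cite{Goodaire} asked whether all Moufang loops are special. Shestakov \cite{Shestakov04} showed that they are not, using the unit loops of certain octonion algebras modulo their centers. These loops are neither commutative nor solvable. For commutative loops a positive answer was expected, and the following was proposed at the conference Loops~'03 \cite{Problems}.

\begin{conjecture}[Grishkov]
Every finite commutative Moufang loop of exponent $3$ can be embedded in a commutative alternative algebra.
\end{conjecture}

Such an embedding makes a loop accessible to linear methods. For instance, Manin \cite{Manin} asked for the order of the free commutative Moufang loop of exponent $3$ on $n$ generators. Grishkov and Shestakov \cite{GS} found these orders for $n\le 7$, and embedded the corresponding free loops in commutative alternative algebras. This is the closest work on the conjecture known to us. (The preprint \cite{Sandu} asserts that all Moufang loops apart from certain simple ones are special. Our examples contradict that assertion.)

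In this paper we show that the conjecture is false.

Our argument bears some resemblance to the treatment of commutative diassociative loops by Kinyon and Vojt\v{e}chovsk\'y \cite{KV}. They separate the primes by a primary decomposition, and they obtain structure by combining a law for squares with a law for cubes. Here the decomposition confines the embedding problem for torsion loops to the prime $3$, and our two laws are
\[
(c-1)^2=0\qquad\text{and}\qquad c^3=1,
\]
where $c$ is the loop associator of three units. The first is imposed by the ring and the second by the loop. Together they give $3(c-1)=0$. In \S\ref{sec:general} we use this to reduce from arbitrary rings to algebras over the field $\F$ of order $3$. We also prove there that all commutative Moufang loops of class at most $4$ are special.

In \S\ref{sec:units} we polarize the law for squares, the law for cubes allowing us to cancel the powers of $2$ that arise. The outcome is a four-term relation that holds for any six units.

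The counterexamples are in \S\ref{sec:main}. Each is the quotient of a special loop by a central subgroup. The plan of looking among homomorphic images of special objects goes back to Cohn's work on Jordan algebras \cite{Cohn}. The algebras from which we start are a form of Shestakov's superalgebras of vector type \cite{Shestakov97}, and exterior algebras were used to build commutative Moufang loops by Bruck \cite{Bruck} and Smith \cite{Smith}. What we add is the four-term relation for loop associators and the choice of the central subgroup.

In \S\ref{sec:axioms} we show that our counterexamples can be chosen so that all subloops with a prescribed number of generators are special. Hence special commutative Moufang loops are not finitely axiomatizable. None of the proofs relies on machine computation.

\section{The general reduction}
\label{sec:general}

Let $Q$ be a commutative Moufang loop. The \emph{associator} $(x,y,z)$ of three elements of $Q$ is defined by
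\[
xy\cdot z=(x\cdot yz)(x,y,z).
\]
For normal subloops $H,K,L$, let $(H,K,L)$ be the subloop generated by all $(x,y,z)$ with $x\in H$, $y\in K$, $z\in L$. Put $\gamma_1(Q)=Q$, $\gamma_{i+1}(Q)=(\gamma_i(Q),Q,Q)$ and $Q'=\gamma_2(Q)$. These subloops are normal, and $Q$ has \emph{class at most $k$} if $\gamma_{k+1}(Q)=1$. We need the following results from \cite[Chapters VII and VIII]{Bruck}.

\begin{proposition}
\label{prp:cml}
Let $Q$ be a commutative Moufang loop.
\begin{enumerate}
\item[(i)] For $g,h\in Q$ there is an automorphism $\varphi$ of $Q$ such that $h\cdot gx=hg\cdot\varphi(x)$ for all $x\in Q$.
\item[(ii)] All cubes are central, and $g^3=1$ for all $g\in Q'$.
\item[(iii)] $(x,y,z)=(y,z,x)=(y,x,z)\inv$ and $(x^i,y^j,z^k)=(x,y,z)^{ijk}$.
\item[(iv)] If $Q$ is generated by $x,y,z$, then $Q'$ is central and is generated by $(x,y,z)$.
\item[(v)] $(\gamma_i(Q),\gamma_j(Q),\gamma_k(Q))\le\gamma_{i+j+k-1}(Q)$.
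\item[(vi)] \emph{(Bruck--Slaby)} If $Q$ has $n\ge2$ generators, then its class is at most $n-1$.
\end{enumerate}
\end{proposition}

The facts about rings that we use are equally standard \cite{GJM,ZSSS}.

\begin{proposition}
\label{prp:alt}
Let $R$ be a commutative alternative ring.
\begin{enumerate}
\item[(i)] \emph{(Artin)} Any two elements of $R$ generate an associative subring.
\item[(ii)] $g\inv\cdot gr=r$ for all $g\in U(R)$ and $r\in R$.
\item[(iii)] $[x^2,r,s]=2x[x,r,s]$ for all $x,r,s\in R$.
\end{enumerate}
\end{proposition}

The \emph{$p$-primary component} of a commutative diassociative loop consists of its elements of $p$-power order. If the loop is torsion, it is the direct product of these components. This was observed by Bruck and Paige \cite{BP}, and is proved in \cite[Theorem 2.5]{KV}.

\begin{lemma}
\label{lem:primary}
A torsion commutative Moufang loop is special if and only if its $3$-primary component is special.
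\end{lemma}

\begin{proof}
Subloops of special loops are special. Conversely, write the loop as $P\times G$, where $P$ is the $3$-primary component. Every element of $G$ is a cube, so $G$ is an abelian group. If $P\le U(R)$, then $P\times G\le U(R\times\mathbb{Z}G)$.
\end{proof}

The prime $3$ is singled out on the side of the ring, too. The next lemma is the version for units of the classical identities $[x,y,z]^2=0$ and $3[x,y,z]=0$ of commutative alternative rings.

\begin{lemma}
\label{lem:square}
Let $R$ be a commutative alternative ring, let $x,y,z\in U(R)$, and put $c=(x,y,z)$. Then
\[
(c-1)^2=0,\qquad c^i-1=i(c-1)\quad(i\in\mathbb{Z}),\qquad 3(c-1)=0.
\]
\end{lemma}

\begin{proof}
Let $g=xy\cdot z=yx\cdot z$. Then $x\cdot yz=gc\inv$ and $y\cdot xz=gc$, so
\begin{equation}
\label{eq:alt}
[x,y,z]+[y,x,z]=g(2-c-c\inv).
\end{equation}
The left side vanishes. Hence $c+c\inv=2$, that is, $(c-1)^2=0$. The second equation follows from the first, and the third is its case $i=3$.
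\end{proof}

For a commutative Moufang loop $Q$, let $\F Q$ be its loop algebra, and let $I(Q)$ be the subspace spanned by the elements
\[
g(c-1)^2=g+gc+gc^2,\qquad g\in Q,\quad c\text{ an associator of }Q.
\]
Automorphisms take associators to associators, so $I(Q)$ is an ideal by Proposition \ref{prp:cml}(i). Equation \eqref{eq:alt} holds in $\F Q$ for $x,y,z\in Q$, and its right side is $-(g+gc+gc^2)$. Since $2$ is invertible, the commutative algebra $\F Q/I(Q)$ is alternative. Let
\[
K(Q)=\{z\in Q\mid z-1\in I(Q)\}
\]
be the kernel of the natural homomorphism from $Q$ to its loop of units.

\begin{theorem}
\label{thm:envelope}
Let $Q$ be a commutative Moufang loop.
\begin{enumerate}
\item[(i)] $Q$ is special if and only if $K(Q)=1$.
\item[(ii)] If $Q'$ is associative, then $Q$ is special.
\end{enumerate}
\end{theorem}

\begin{proof}
If $K(Q)=1$, then $Q$ is special by construction. Let $z\in K(Q)$. Each spanning element of $I(Q)$ is supported on one coset of $Q'$ and has coefficient sum $0$. Therefore $z\in Q'$, and
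\begin{equation}
\label{eq:z}
z-1=\sum_i g_i(c_i-1)^2
\end{equation}
in $\F Q'$, for some $g_i\in Q'$ and some associators $c_i$ of $Q$.

To finish (i), suppose that $Q\le U(R)$, with $R$ commutative and alternative. In the integral loop ring of $Q'$, the two sides of \eqref{eq:z} differ by $3t$, where $t$ has coefficient sum $0$. Thus $t$ is an integral combination of elements $g-1$ with $g\in Q'$. The units of $R$ congruent to $1$ modulo the ideal $\{r\mid 3r=0\}$ form a subloop, and it contains $Q'$ by Lemma \ref{lem:square}. Hence $3t$ evaluates to $0$ in $R$. So does each $(c_i-1)^2$, and we get $z=1$.

For (ii), regard the elementary abelian group $Q'$ as a vector space over $\F$. The linear map $\F Q'\to Q'$ that extends the identity map of $Q'$ annihilates $g+gc+gc^2$, and takes $z-1$ to $z$. By \eqref{eq:z}, $z$ is trivial.
\end{proof}

Thus the choice of scalars in the conjecture is immaterial. Parts (v) and (vi) of Proposition \ref{prp:cml} now give:

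\begin{corollary}
\label{cor:class4}
Every commutative Moufang loop of class at most $4$ is special. In particular, so is every commutative Moufang loop with at most five generators.
\end{corollary}

\section{Associators of units}
\label{sec:units}

In this section $R$ is a commutative alternative ring. For units $x,y,z$ we write
\[
\la{x,y,z}=(x,y,z)-1,
\]
so that
\begin{equation}
\label{eq:convert}
[x,y,z]=(x\cdot yz)\la{x,y,z}.
\end{equation}
By Lemma \ref{lem:square}, $\la{x,y,z}$ is annihilated by $3$, and it changes sign when two arguments are interchanged.

\begin{lemma}
\label{lem:ringfour}
For all units $x_1,x_2,x_3,y_1,y_2,y_3$ of $R$,
\begin{multline*}
[x_1,x_2,x_3][y_1,y_2,y_3]+[y_1,x_2,x_3][x_1,y_2,y_3]\\
+[x_1,y_2,x_3][y_1,x_2,y_3]+[x_1,x_2,y_3][y_1,y_2,x_3]=0.
\end{multline*}
\end{lemma}

\begin{proof}
Denote the sum by $S$. The elements $X_i=x_i+t_iy_i$ are units of the commutative alternative ring $R[t_1,t_2,t_3]/(t_1^2,t_2^2,t_3^2)$. By \eqref{eq:convert}, Artin's theorem and Lemma \ref{lem:square}, we have $[X_1,X_2,X_3]^2=0$. The coefficient of $t_1t_2t_3$ in this equation gives $2S=0$. Also $3S=0$ by \eqref{eq:convert}, and so $S=0$.
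\end{proof}

The four terms in Lemma \ref{lem:ringfour} carry different unit factors from \eqref{eq:convert}, and these cannot simply be canceled in a nonassociative ring. We will remove them by varying exponents. For units $x,y,z$ and integers $i,j,k$, set
\[
F_{x,y,z}(i,j,k)=(x^i\cdot y^jz^k)\la{x,y,z}.
\]

\begin{lemma}
\label{lem:F}
Let $x,y,z\in U(R)$. Then:
\begin{enumerate}
\item[(i)] $[x^i,y^j,z^k]=ijk\,F_{x,y,z}(i,j,k)$.
\item[(ii)] Increasing $i$, $j$ or $k$ by $1$ multiplies $F_{x,y,z}(i,j,k)$ by $x$, $y$ or $z$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=(x,y,z)$. Then $\la{x^i,y^j,z^k}=c^{ijk}-1=ijk(c-1)$, and (i) follows from \eqref{eq:convert}.

Let $H$ be the subloop generated by $x,y,z$. By Proposition \ref{prp:cml}(iv), $c$ is central in $H$ and generates $H'$. Thus $h\cdot g(c-1)=hg\cdot(c-1)$ for $g,h\in H$. Since $c(c-1)=c-1$, the element $g(c-1)$ depends only on the image of $g$ in the abelian group $H/H'$. This proves (ii).
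\end{proof}

\begin{theorem}
\label{thm:four}
For all units $x_1,x_2,x_3,y_1,y_2,y_3$ of a commutative alternative ring,
\begin{multline}
\label{eq:four}
\la{x_1,x_2,x_3}\la{y_1,y_2,y_3}+\la{y_1,x_2,x_3}\la{x_1,y_2,y_3}\\
+\la{x_1,y_2,x_3}\la{y_1,x_2,y_3}+\la{x_1,x_2,y_3}\la{y_1,y_2,x_3}=0.
\end{multline}
\end{theorem}

\begin{proof}
Attach an integer exponent to each of the six variables. On the left side of \eqref{eq:four}, replace every factor $\la{x,y,z}$ by $F_{x,y,z}(i,j,k)$, where $i,j,k$ are the exponents attached to $x,y,z$. This defines a function $\Phi:\mathbb{Z}^6\to R$, and we must show that $\Phi(0,\dots,0)=0$.

Apply Lemma \ref{lem:ringfour} to the six powers. Each variable occurs exactly once in each term, so Lemma \ref{lem:F}(i) shows that the product of the six exponents annihilates the corresponding value of $\Phi$. As $3\Phi=0$, it follows that $\Phi$ vanishes on $\{1,2\}^6$.

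Now fix five of the exponents, let $x$ be the remaining variable, and write $\phi(i)$ for the value of $\Phi$ when $x$ has exponent $i$. By Lemma \ref{lem:F}(ii) and commutativity, $\phi(i)$ is a sum of four terms of the form $x^ir\cdot s$, with $r,s$ independent of $i$. Proposition \ref{prp:alt}(iii) gives
\[
x^2r\cdot s-2x(xr\cdot s)+x^2\cdot rs=[x^2,r,s]-2x[x,r,s]=0.
\]
Hence $\phi(2)-2x\phi(1)+x^2\phi(0)=0$. Since $x^2$ is a unit, $\phi(1)=\phi(2)=0$ implies $\phi(0)=0$. By induction on $d$, the function $\Phi$ vanishes on $\{0\}^d\times\{1,2\}^{6-d}$ for $0\le d\le6$.
\end{proof}

\begin{corollary}
\label{cor:orth}
Let $f,g,a,b,y\in U(R)$. If $(f,g,y)=1$, then $\la{f,a,y}\la{g,b,y}=0$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:four} to the triples $f,a,y$ and $b,g,y$. The two middle terms have the factor $\la{f,g,y}=0$, and each of the other two equals $-\la{f,a,y}\la{g,b,y}$. This product is therefore annihilated by $2$ as well as by $3$.
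\end{proof}

When the arguments are themselves associators, the unit factor in \eqref{eq:convert} disappears.

\begin{lemma}
\label{lem:second}
If $u,v,w$ are associators of $U(R)$, then
\[
[u-1,v-1,w-1]=\la{u,v,w}.
\]
\end{lemma}

\begin{proof}
Let $T=[u-1,v-1,w-1]=[u,v,w]$. Since $(u-1)^2=0$, Proposition \ref{prp:alt}(iii) gives $2(u-1)T=0$. As $3T=0$, we get $uT=T$, and likewise $vT=wT=T$. By Lemma \ref{lem:F}, $T=u(v(w\la{u,v,w}))$. Now multiply successively by $u\inv$, $v\inv$ and $w\inv$.
\end{proof}

\section{Nonspecial commutative Moufang loops}
\label{sec:main}

Fix $n\ge1$. We use the following $n^2+2n+6$ symbols, where $1\le j,l\le n$. Each has a parity and a weight in $\F$.
\[
\begin{array}{c|c|cc|ccc|ccc}
\text{symbol}&m_{jl}&p_j&q_l&y_1&y_2&y_3&z_1&z_2&z_3\\
\hline
\text{parity}&\text{even}&\text{odd}&\text{odd}&\text{odd}&\text{odd}&\text{odd}&\text{odd}&\text{odd}&\text{odd}\\
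\text{weight}&1&0&0&0&2&2&1&0&0
\end{array}
\]
Let $\Lambda$ be the associative $\F$-algebra generated by these symbols, subject to the following relations: even symbols are central, odd symbols anticommute, every symbol has square $0$, and every product of ten symbols is $0$. The products of at most nine distinct symbols, written in a fixed order, form a basis of $\Lambda$.

By a \emph{monomial} we mean a product of one or more symbols. Its parity and weight are the sums of those of its factors. Multiplying each monomial by its weight, and sending $1$ to $0$, defines a derivation $r\mapsto r'$ of $\Lambda$ that preserves parity.

Let $A$ be the vector space $\Lambda$ with the bilinear product
\[
r\circ s=
\begin{cases}
rs,&\text{if $r$ or $s$ is even},\\
r's+s'r,&\text{if $r$ and $s$ are odd}.
\end{cases}
\]
For elements of this space, juxtaposition denotes the product in $\Lambda$, while associators refer to $\circ$. The next lemma is essentially due to Shestakov \cite{Shestakov97}. We include the computation because we need the formulas.

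\begin{lemma}
\label{lem:A}
The algebra $A$ is commutative and alternative. For even $f,g$, odd $a,b,c$ and arbitrary $r$,
\begin{equation}
\label{eq:A}
[f,g,r]=0,\qquad [f,a,b]=f'ab,\qquad [a,b,c]=(abc)'.
\end{equation}
In particular, even elements of weight $0$ are central in $A$.
\end{lemma}

\begin{proof}
Commutativity is clear. A ring associator with two even arguments is computed entirely in $\Lambda$, and so vanishes. From $(fa)\circ b=f(a\circ b)+f'ab$ we obtain
\[
[f,a,b]=f'ab,\qquad [a,f,b]=f'ab-f'ba=-f'ab,\qquad [a,b,f]=-f'ba=f'ab.
\]
Finally,
\[
[a,b,c]=(a'b+b'a)c-a(b'c+c'b)=a'bc-2ab'c+abc'=(abc)'.
\]
The ring associator is thus skew-symmetric, and hence alternating.
\end{proof}

The $\circ$-product of two monomials is a scalar multiple of their product in $\Lambda$. Therefore the span $J_d$ of the monomials of degree at least $d$ is an ideal of $A$, and $J_d\circ J_e\subseteq J_{d+e}$.

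\begin{lemma}
\label{lem:loop}
The set $1+J_1$ is a finite subloop of $U(A)$ of exponent $3$ and class at most $5$. For monomials $r,s,t$,
\begin{equation}
\label{eq:monomial}
(1+r,1+s,1+t)=1+[r,s,t].
\end{equation}
\end{lemma}

\begin{proof}
By Artin's theorem, cubing is additive in $A$. Every monomial has square $0$, so every element of $1+J_1$ has cube $1$. Being closed under $\circ$, this set is a subloop of $U(A)$. By \eqref{eq:convert}, an associator of $1+J_1$ with first argument in $1+J_d$ lies in $1+J_{d+2}$. Hence $\gamma_6(1+J_1)\subseteq1+J_{11}=1$.

Let $g=(1+r)\circ((1+s)\circ(1+t))$. Then $g-1$ is a combination of monomials each divisible by $r$, $s$ or $t$, while $[r,s,t]$ is a scalar multiple of $rst$. Thus
\[
g\circ(1+[r,s,t])=g+[r,s,t]=((1+r)\circ(1+s))\circ(1+t),
\]
which is \eqref{eq:monomial}.
\end{proof}

Let $P_n$ be the subloop of $1+J_1$ generated by the elements $1+s$, where $s$ is a symbol. Put
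\[
u_{jl}=m_{jl}p_jq_l,\qquad v=y_1y_2y_3,\qquad w=z_1z_2z_3.
\]
These monomials have weight $1$. The first is even and the other two are odd. By \eqref{eq:A},
\begin{equation}
\label{eq:values}
\begin{gathered}
{}[m_{jl},p_j,q_l]=u_{jl},\qquad [y_1,y_2,y_3]=v,\qquad [z_1,z_2,z_3]=w,\\
[m_{jl},q_l,y_2]=m_{jl}q_ly_2,\qquad [m_{jl},p_j,y_3]=m_{jl}p_jy_3,\qquad [u_{jl},v,w]=u_{jl}vw.
\end{gathered}
\end{equation}
Three odd symbols of total weight $0$ associate, and so
\begin{equation}
\label{eq:zeros}
[y_1,p_j,q_l]=[y_1,z_2,z_3]=[z_1,y_2,z_3]=[z_1,z_2,y_3]=0.
\end{equation}
Define
\[
\rho_j=1+\sum_l m_{jl}q_ly_2,\qquad
\sigma_l=1+\sum_j m_{jl}p_jy_3,\qquad
\zeta=1+\sum_{j,l}u_{jl}vw.
\]
Within each of these sums, the monomials share a symbol and so have pairwise products $0$. By \eqref{eq:monomial} and \eqref{eq:values}, each of $\rho_j$, $\sigma_l$, $\zeta$ is then a product of associators of $P_n$. All of them are even of weight $0$, hence central. Let $C_n$ be the central subgroup of $P_n$ generated by all the $\rho_j$ and $\sigma_l$, and set
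\[
Q_n=P_n/C_n.
\]

An element of $C_n$ has the form $\prod_j\rho_j^{\alpha_j}\prod_l\sigma_l^{\beta_l}$ with $\alpha_j,\beta_l\in\F$. Its component of degree $3$ is
\begin{equation}
\label{eq:cubic}
\sum_{j,l}m_{jl}(\alpha_jq_ly_2+\beta_lp_jy_3),
\end{equation}
which vanishes only if all $\alpha_j$ and $\beta_l$ do. Since $\zeta-1$ is nonzero and homogeneous of degree $9$, we conclude that
\begin{equation}
\label{eq:zeta}
\zeta\notin C_n.
\end{equation}

\begin{lemma}
\label{lem:kill}
Let $R$ be an alternative ring, and let $\theta:P_n\to U(R)$ be a homomorphism that is trivial on $C_n$. Then $\theta(\zeta)=1$.
\end{lemma}

\begin{proof}
We may assume that $R$ is the additive span of $\theta(P_n)$. Then $R$ is commutative, and $\theta$ takes central elements of $P_n$ to central elements of $R$. For monomials $r,s,t$ such that $1+r,1+s,1+t\in P_n$, write
\[
\{r,s,t\}=\la{\theta(1+r),\theta(1+s),\theta(1+t)}=\theta(1+[r,s,t])-1,
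\]
where the second equality comes from \eqref{eq:monomial}.

We first claim that
\begin{equation}
\label{eq:sums}
\begin{gathered}
\sum_l\{m_{jl},q_l,y_2\}=\theta(\rho_j)-1=0,\qquad
\sum_j\{m_{jl},p_j,y_3\}=\theta(\sigma_l)-1=0,\\
\sum_{j,l}\{u_{jl},v,w\}=\theta(\zeta)-1.
\end{gathered}
\end{equation}
Each sum has the form $\sum_ie_i$ with $e_i=\{f_i,a_i,b\}$, where the $f_i$ are even and $b$ does not depend on $i$. The $e_i$ are central in $R$, because $[f_i,a_i,b]$ is even of weight $0$. Since $[f_i,f_k,b]=0$ by \eqref{eq:A}, Corollary \ref{cor:orth} gives $e_ie_k=0$. Hence $1+\sum_ie_i=\prod_i(1+e_i)$, and this product is $\theta(\rho_j)$, $\theta(\sigma_l)$ or $\theta(\zeta)$, respectively. The claim follows.

Now put
\[
X_{jl}=\{m_{jl},p_j,q_l\},\qquad X=\sum_{j,l}X_{jl},\qquad
Y=\{y_1,y_2,y_3\},\qquad Z=\{z_1,z_2,z_3\}.
\]
Apply \eqref{eq:four} to the units corresponding to $m_{jl},p_j,q_l$ and $y_1,y_2,y_3$. Its second term vanishes by \eqref{eq:zeros}, and what remains is
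\[
X_{jl}Y-\{m_{jl},q_l,y_2\}\{y_1,p_j,y_3\}+\{m_{jl},p_j,y_3\}\{y_1,y_2,q_l\}=0.
\]
The factor $\{y_1,p_j,y_3\}$ does not depend on $l$, and $\{y_1,y_2,q_l\}$ does not depend on $j$. Summing over $j,l$ and using \eqref{eq:sums}, we obtain $XY=0$.

Next apply \eqref{eq:four} to the units corresponding to $z_1,z_2,z_3$ and $y_1,y_2,y_3$. Its last three terms vanish by \eqref{eq:zeros}, so $YZ=0$.

By \eqref{eq:values}, the associators $1+X_{jl}$, $1+Y$, $1+Z$ are the images of $1+u_{jl}$, $1+v$, $1+w$. Thus \eqref{eq:sums} and Lemma \ref{lem:second} yield
\[
\theta(\zeta)-1=\sum_{j,l}\{u_{jl},v,w\}=\sum_{j,l}[X_{jl},Y,Z]=XY\cdot Z-X\cdot YZ=0.\qedhere
\]
\end{proof}

We can now disprove the conjecture.

\begin{theorem}
\label{thm:main}
For every $n\ge1$, the loop $Q_n$ is a finite commutative Moufang loop of exponent $3$ and class $5$ that does not embed in the loop of units of any alternative ring. The loop $Q_1$ is generated by nine elements.
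\end{theorem}

\begin{proof}
By \eqref{eq:zeta}, the image of $\zeta$ in $Q_n$ is nontrivial. By Lemma \ref{lem:kill}, it lies in the kernel of every homomorphism from $Q_n$ to the units of an alternative ring. Hence $Q_n$ is not special. By Lemma \ref{lem:loop}, it is finite, of exponent $3$ and of class at most $5$, and Corollary \ref{cor:class4} excludes a smaller class. For $n=1$ there are nine symbols.
\end{proof}

By Corollary \ref{cor:class4}, the answer to the following question lies between $6$ and $9$.

\begin{problem}
What is the least number of generators of a nonspecial commutative Moufang loop?
\end{problem}

\section{Axioms for special loops}
\label{sec:axioms}

Since $P_n$ is special and $Q_n$ is not, special commutative Moufang loops of exponent $3$ do not form a variety. One might still hope to describe them by finitely many implications between equations. The parameter $n$ was introduced to rule this out.

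\begin{theorem}
\label{thm:local}
Every subloop of $Q_n$ generated by fewer than $n$ elements is isomorphic to a subloop of $P_n$, and hence is special.
\end{theorem}

\begin{proof}
Let $L\le Q_n$ be generated by $k<n$ elements, and let $H$ be minimal among the subloops of $P_n$ that map onto $L$. Then $H$ is also generated by $k$ elements. It suffices to show that $H\cap C_n=1$.

Let $c\in H\cap C_n$. The quotient $H/H'$ is an elementary abelian $3$-group. If $c\notin H'$, then $H$ has a normal subloop of index $3$ that does not contain $c$. This subloop still maps onto $L$, contrary to minimality. Thus $c\in H'$.

Let $M$ and $O$ be the spans of the even symbols and of the odd symbols, respectively. Taking the component of degree $1$ is a homomorphism $\lambda$ from $H$ to the additive group $M\oplus O$. Let $E$ be the projection of $\lambda(H)$ to $M$, so that $\dim E\le k$. For $g_1,g_2,g_3\in H$, equation \eqref{eq:convert} gives
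\[
(g_1,g_2,g_3)\equiv1+[\lambda(g_1),\lambda(g_2),\lambda(g_3)]\pmod{J_4}.
\]
The derivation is the identity on $M$ and preserves $O$. By \eqref{eq:A}, the ring associator on the right therefore lies in $EO^2+O^3$, the products being taken in $\Lambda$. Taking the component of degree $3$ is a homomorphism on $1+J_3$, so this component of every element of $H'$ lies in $EO^2+O^3$.

For $c$, the component in question is \eqref{eq:cubic}. It is even, so it lies in $EO^2$. Since $MO^2\cong M\otimes\bigwedge^2O$, the coefficients of $q_ly_2$ and $p_jy_3$ belong to $E$, that is,
\[
\sum_j\alpha_jm_{jl}\in E\quad(1\le l\le n),\qquad
\sum_l\beta_lm_{jl}\in E\quad(1\le j\le n).
\]
If some $\alpha_j$ is nonzero, the first $n$ vectors are linearly independent. If some $\beta_l$ is nonzero, so are the last $n$. As $\dim E<n$, neither case occurs, and $c=1$.
\end{proof}

\begin{corollary}
\label{cor:axioms}
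No set of universal sentences in a bounded number of variables characterizes the special loops among the finite commutative Moufang loops of exponent $3$. The class of special commutative Moufang loops is not finitely axiomatizable in the first-order language of loops.
\end{corollary}

\begin{proof}
A universal sentence in $k$ variables holds in a loop if it holds in all its $k$-generated subloops. By Theorem \ref{thm:local}, every such sentence that is true in the special loop $P_{k+1}$ is also true in the nonspecial loop $Q_{k+1}$. This proves the first statement. The class of special commutative Moufang loops is closed under subloops. If it were finitely axiomatizable, it would be defined by a single universal sentence, by the \L o\'s--Tarski theorem, and the same argument would apply.
\end{proof}

Our examples satisfy every identity that holds in all special commutative Moufang loops of exponent $3$. They therefore do not decide the case of free loops, where the answer is positive up to seven generators \cite{GS}.

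\begin{problem}
Is every free commutative Moufang loop of exponent $3$ special?
\end{problem}

\begin{remark}
A commutative Moufang loop $Q$ of exponent $3$ determines a Hall triple system, with blocks $\{x,y,(xy)\inv\}$ for $x\ne y$. The nonzero spanning elements of $I(Q)$ are the characteristic vectors of the blocks $\{g,gc,gc^2\}$ in which $c$ is an associator. By Theorem \ref{thm:envelope}, $Q$ is special exactly when the ternary code spanned by these blocks has no word of weight $2$. Theorem \ref{thm:main} shows that such words occur. Can they be recognized from the geometry of the triple system?
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bruck}
R.~H.~Bruck,
\textit{A Survey of Binary Systems},
Springer-Verlag, 1971.

\bibitem{BP}
R.~H.~Bruck and L.~J.~Paige,
Loops whose inner mappings are automorphisms,
\textit{Ann. of Math.} (2) \textbf{63} (1956), 308--323.

\bibitem{Cohn}
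P.~M.~Cohn,
On homomorphic images of special Jordan algebras,
\textit{Canad. J. Math.} \textbf{6} (1954), 253--264.

\bibitem{Goodaire}
E.~G.~Goodaire,
A brief history of loop rings,
\textit{Mat. Contemp.} \textbf{16} (1999), 93--109.

\bibitem{GJM}
E.~G.~Goodaire, E.~Jespers and C.~Polcino Milies,
\textit{Alternative Loop Rings},
North-Holland Math. Studies \textbf{184}, North-Holland, 1996.

\bibitem{Problems}
A.~N.~Grishkov,
Embedding CMLs of period $3$ into alternative algebras,
conjecture proposed at Loops~'03, Prague, 2003; recorded in the online list
\textit{Problems in loop theory and quasigroup theory}.

\bibitem{GS}
A.~N.~Grishkov and I.~P.~Shestakov,
Commutative Moufang loops and alternative algebras,
\textit{J. Algebra} \textbf{333} (2011), 1--13.

\bibitem{KV}
M.~K.~Kinyon and P.~Vojt\v{e}chovsk\'y,
Primary decompositions in varieties of commutative diassociative loops,
\textit{Comm. Algebra} \textbf{37} (2009), 1428--1444.

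\bibitem{Manin}
Yu.~I.~Manin,
\textit{Cubic Forms: Algebra, Geometry, Arithmetic},
second edition, North-Holland, 1986.

\bibitem{Sandu}
N.~Sandu,
About the embedding of Moufang loops in alternative algebras II,
arXiv preprint, 2008.

\bibitem{Shestakov97}
I.~P.~Shestakov,
Prime alternative superalgebras of arbitrary characteristic,
\textit{Algebra and Logic} \textbf{36} (1997), 389--412.

\bibitem{Shestakov04}
I.~P.~Shestakov,
Moufang loops and alternative algebras,
\textit{Proc. Amer. Math. Soc.} \textbf{132} (2004), 313--316.

\bibitem{Smith}
J.~D.~H.~Smith,
Exterior algebra representations of commutative Moufang loops,
\textit{Arch. Math. (Basel)} \textbf{34} (1980), 393--398.

\bibitem{ZSSS}
K.~A.~Zhevlakov, A.~M.~Slin'ko, I.~P.~Shestakov and A.~I.~Shirshov,
\textit{Rings That Are Nearly Associative},
Academic Press, 1982.

\end{thebibliography}

\end{document}
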